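\documentclass[journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\E{\mathbb{E}}

\title{A Short Proof of the Approximate Capacity of Energy Harvesting Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a transmitter that signals over an AWGN channel from a battery of
size $B_{max}$, into which an energy packet of size $E$ arrives with
probability $p$ in each slot. Dong, Farnia and \"Ozg\"ur proved that the
capacity is within $2.58$ bits of $\frac12\log(1+p\min\{B_{max},E\})$, even
though the receiver does not see the arrivals. We give a short proof of this
theorem from first principles. Each codeword letter is a random geometric
progression, and the transmitter sends the largest term that its energy budget
allows. The decoder never needs to know the budget, and the error analysis
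consists of one Gaussian integral, Markov's inequality and the law of large
numbers. The gap comes out in closed form and is below $2.25$ bits. The same
code gives the same gap for every i.i.d.\ energy arrival process.
\end{abstract}

\section{Introduction}

A radio that runs on harvested energy has an amplitude limit that changes at
random from one symbol to the next. The transmitter knows this limit, but the
receiver in general does not. For the AWGN channel, Ozel and Ulukus showed that
the randomness costs nothing when the battery is infinite \cite{OUinf}, and
they also treated the case of no battery \cite{OUzero}. For a finite battery
the known capacity formulas are multi-letter \cite{MH,SNO}, which makes simple
approximations valuable.

Dong, Farnia and \"Ozg\"ur \cite{DFO} found such an approximation for Bernoulli
arrivals, with a gap of $2.58$ bits. Starting from an exponentially decaying
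energy allocation, their lower bound takes four steps.
\begin{enumerate}
\item Reveal the arrivals to the receiver, and interleave one codebook for each
energy level.
\item Withdraw this side information at a cost of $H(p)$ bits, the binary
entropy, using a capacity formula for channels with memory.
\item Bound the amplitude-constrained AWGN capacity by an inequality of Ozarow
and Wyner \cite{OW}.
\item Maximize the total loss numerically over $p$.
\end{enumerate}

Later work reorganized and extended this argument. Shaviv, Nguyen and \"Ozg\"ur
\cite{SNO} proved an $n$-letter capacity formula and deduced a gap of $3.85$
bits for all i.i.d.\ arrivals. Shaviv and \"Ozg\"ur sharpened the analysis of
the energy allocation \cite{SOpower} and obtained tighter bounds when the
receiver sees the arrivals \cite{SOrbr}. For Bernoulli arrivals unseen by the
receiver, this line of work gives the gap $1.77+H(p)$
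\cite[Theorem~3]{SOblock}. That is a good bound for $p$ near $0$ or $1$, but it
exceeds $2.58$ near $p=1/2$. In all of these proofs an uninformed receiver is
handled in the same way: one bounds the rate of an informed receiver and then
subtracts the entropy rate of the arrivals or of the allocation.

\subsection{Overview of the Results}

We keep the energy allocation of \cite{DFO} and replace all four steps by one
random coding argument. Think of the channel input as a floating-point number
in base $e^2$. \emph{The message chooses the sign and the mantissa, and the
energy budget chooses the exponent.} The decoder tests the sign and the
mantissa and sums over all exponents, so it has no use for the arrival times.

The resulting proof needs no side-information theorem, no capacity formula or
coding theorem, no bound for amplitude-constrained channels and no numerical
optimization. The lower bound uses only Markov's inequality and the law of
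large numbers. The upper bound is the textbook argument with Fano's inequality.
The gap drops to $2.25$ bits. In Section~\ref{sec:general} we obtain the same
gap for all i.i.d.\ arrivals, improving the $3.85$ bits of \cite{SNO}.

The code builds on familiar ideas. Its letters are Shannon strategies
\cite{Sh58}. The encoder is the modulo precoder of Tomlinson and of Harashima
and Miyakawa \cite{Tom,HM}, in the form used against known interference in
\cite{ESZ}, but applied to the \emph{logarithm} of the amplitude. The closest
precedent in energy harvesting that we know of is \cite{TOYU}, which uses
lattice-like strategies for the pulse timings of a noiseless binary channel.
The decoder is a threshold decoder \cite{Sh57} with a mismatched metric
\cite{MKLS}. What we believe to be new is the use of geometric progressions to
make the decoder independent of the amplitude limit.

\section{System Model}
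\label{sec:model}

The model is that of \cite{DFO}. The output in slot $t$ is $Y_t=X_t+N_t$, where
the $N_t$ are i.i.d.\ standard normal, with density $\varphi$. The input $X_t$
and the battery level $B_t$ obey
\begin{align}
X_t^2&\le B_t, \label{eq:amp}\\
B_{t+1}&=\min\{B_t-X_t^2+E_{t+1},\,B_{max}\}, \label{eq:bat}
\end{align}
with an arbitrary initial level $B_1\in[0,B_{max}]$. The arrivals $E_t$ are
i.i.d.\ and independent of the noise. Until Section~\ref{sec:general}, $E_t=E$
with probability $p$ and $E_t=0$ otherwise.

A message $W$, uniform on $\{1,\dots,M\}$ and independent of the arrivals and
the noise, is sent in $n$ slots. The input $X_t$ may depend on $W$ and on the
arrivals up to time $t$. The receiver sees only $Y^n=(Y_1,\dots,Y_n)$. The
capacity $C$ is the supremum of the rates $\frac1n\log M$ that can be attained
with error probability tending to zero. We write $\log$ for base $2$ and $\ln$
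for base $e$, and put
\[
b=\min\{B_{max},E\},\qquad \mu=pb=\E[\min\{E_t,B_{max}\}].
\]
With this notation the cases $B_{max}\le E$ and $B_{max}>E$ need not be
separated.

For the lower bound we may assume $\mu>0$, since otherwise there is nothing to
prove. We may also assume $B_1\ge b$. Indeed, let the transmitter stay silent
for $\lceil\sqrt n\rceil$ slots before the block. With probability tending to
one, the battery then holds at least $b$. If it does not, the transmitter
remains silent and we count an error. The later arrivals are independent of
this event, and the limiting rate is unchanged.

\section{Main Result}

\begin{thm}[Main Result]
\label{thm:main}
For all $p$, $E$ and $B_{max}$, with $\mu=p\min\{B_{max},E\}$,
\begin{equation}
\label{eq:main}
\tfrac12\log(1+\mu)-2.25\;\le\; C\;\le\;\tfrac12\log(1+\mu).
\end{equation}
\end{thm}

This implies Theorem~1 of \cite{DFO}, which is \eqref{eq:main} with $2.58$ in
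place of $2.25$. Section~\ref{sec:policy} supplies an energy budget for each
slot. Section~\ref{sec:capacity} proves the upper bound, turns the budgets into
a code, and computes the gap.

\section{An Online Policy for Energy Control}
\label{sec:policy}

A \emph{policy} is a sequence of budgets $g_t=g_t(E_1,\dots,E_t)>0$. We call it
\emph{feasible} if, whenever $B_1\ge b$, every input with $X_t^2\le g_t$ for
all $t$ satisfies \eqref{eq:amp}.

We use the policy of \cite{DFO}. The estimate below is an almost sure
counterpart of those in \cite{DFO,SOpower}. Let $J_t$ be the time since the
last recharge: $J_1=0$, and $J_{t+1}$ equals $0$ if $E_{t+1}=E$ and $J_t+1$
otherwise.

\begin{lem}[Geometric Mean of the Budgets]
\label{lem:policy}
The policy $g_t=\mu(1-p)^{J_t}$, with $0^0=1$, is feasible, and almost surely
\begin{equation}
\label{eq:geomean}
\liminf_{n\to\infty}\frac1n\sum_{t=1}^n\ln g_t\;\ge\;\ln(\mu/e).
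\end{equation}
\end{lem}

\begin{IEEEproof}
By induction, $B_t\ge b(1-p)^{J_t}\ge g_t$: an arrival leaves at least $b$ in
the battery, and each slot spends at most a fraction $p$ of $b(1-p)^{J_t}$.
This proves feasibility.

If $p=1$ then $g_t=\mu$, so let $p<1$. The slots with $J_t=0$ start epochs
whose lengths $T_1,T_2,\dots$ are i.i.d.\ geometric, with $\E[T_i]=1/p$ and
$\E\binom{T_i}{2}=(1-p)/p^2$. The values of $J_t$ in epoch $i$ add up to
$\binom{T_i}{2}$. If $L$ epochs are complete at time $n$, then by the strong
law of large numbers
\[
\frac1n\sum_{t=1}^n J_t\le
\frac{\sum_{i=1}^{L+1}\binom{T_i}{2}}{\sum_{i=1}^{L}T_i}
\longrightarrow\frac{1-p}{p}.
\]
Since $\ln\frac1{1-p}\le\frac{p}{1-p}$, we have
$\ln g_t\ge\ln\mu-\frac{p}{1-p}J_t$, and \eqref{eq:geomean} follows.
\end{IEEEproof}

\section{The Information Theoretic Capacity}
\label{sec:capacity}

\subsection{The upper bound}

\begin{thm}[Upper Bound]
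\label{thm:upper}
$C\le\frac12\log(1+\mu)$.
\end{thm}

\begin{IEEEproof}
By \eqref{eq:bat}, $B_{t+1}\le B_t-X_t^2+\min\{E_{t+1},B_{max}\}$. Summing over
$t<n$ and using $X_n^2\le B_n$ gives $\sum_{t=1}^n\E[X_t^2]\le B_{max}+n\mu$.
The noise is independent of $(W,X^n)$. So for a code with error probability
$\epsilon$, Fano's inequality, the Gaussian maximum entropy bound \cite{CT} and
concavity of the logarithm give
\begin{align*}
(1-\epsilon)\log M-1&\le I(W;Y^n)\le h(Y^n)-h(N^n)\\
&\le\frac n2\log\Big(1+\mu+\frac{B_{max}}{n}\Big).
\end{align*}
Divide by $n$, and let $n\to\infty$ and $\epsilon\to0$.
\end{IEEEproof}

\subsection{Coding with geometric progressions}

The next theorem is the heart of the proof. It depends on the policy only
through the geometric mean of the budgets.

\begin{thm}[Achievable Rate]
\label{thm:ach}
Let $\gamma>0$. If some feasible policy satisfies
$\liminf_{n}\frac1n\sum_{t=1}^n\ln g_t\ge\ln\gamma$ almost surely, then
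\[
C\ge\frac12\log\frac{8\gamma}{\pi e^3}.
\]
\end{thm}

\begin{IEEEproof}
Let $\sigma$ be uniform on $\{-1,1\}$, and let $V$ be independent of $\sigma$
and uniform on $[0,2)$. Define a random geometric progression, and its
\emph{score} against a real number $y$, by
\[
\Lambda=\{\sigma e^{V+2k}:k\in\mathbb Z\},\quad
s(\Lambda,y)=\sum_{x\in\Lambda}4|x|\,\varphi(y-x).
\]
The intervals $[2k,2k+2)$ tile the line. Substituting $x=\pm e^v$, we get for
every $y$
\begin{align}
\E[s(\Lambda,y)]&=\sum_{\pm}\int_{-\infty}^{\infty}e^v\varphi(y\mp e^v)\,dv
\notag\\
&=\int_{-\infty}^{\infty}\varphi(y-x)\,dx=1. \label{eq:one}
\end{align}

\emph{The code.} We measure rates in nats. Put
$R^*=\frac12\ln\frac{8\gamma}{\pi e^3}$, which we may assume is positive. Fix
$0<R<R'<R^*$ and let $M=\lceil e^{nR}\rceil$. For each message $m$ and each
slot $t\le n$, draw an independent copy $\Lambda_t(m)$ of $\Lambda$, with
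offset $V_t(m)$.

In slot $t$ the transmitter sends the element $X_t$ of $\Lambda_t(W)$ that has
the largest magnitude subject to $X_t^2\le g_t$. This rule is causal, and it
satisfies \eqref{eq:amp} for every codebook because the policy is feasible. The
receiver computes
\[
S_m=\prod_{t=1}^n s(\Lambda_t(m),Y_t)
\]
and outputs $m$ if it is the only message with $S_m\ge e^{nR'}$. If there is no
such message, it declares an error.

\emph{Wrong messages fail the test.} Given $W$ and $Y^n$, the letters of a
message $m\ne W$ are still independent copies of $\Lambda$. Hence $S_m$ has
mean $1$ by \eqref{eq:one}. By Markov's inequality and the union bound, the
probability that some wrong message passes is at most
$(M-1)e^{-nR'}\le e^{-n(R'-R)}\to0$.

\emph{The true message passes the test.} By the encoding rule,
\[
\ln|X_t|=\tfrac12\ln g_t-D_t,\quad
D_t=\big(\tfrac12\ln g_t-V_t(W)\big)\bmod 2 .
\]
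Given $W$ and the arrivals, the $g_t$ are constants and the $V_t(W)$ are
i.i.d.\ uniform on $[0,2)$. Therefore the $D_t$ are also i.i.d.\ uniform on
$[0,2)$. Keeping only the term $x=X_t$ in the score gives
$s(\Lambda_t(W),Y_t)\ge4|X_t|\varphi(N_t)$, so
\[
\frac1n\ln S_W\ge\ln\frac{4}{\sqrt{2\pi}}
+\frac1n\sum_{t=1}^n\Big(\frac{\ln g_t}{2}-D_t-\frac{N_t^2}{2}\Big).
\]
By the law of large numbers, the averages of $D_t$ and of $N_t^2$ both tend to
$1$. Since
\[
\ln\frac{4}{\sqrt{2\pi}}+\frac{\ln\gamma}{2}-1-\frac12=R^*>R',
\]
we have $S_W\ge e^{nR'}$ with probability tending to one.

Thus the error probability, averaged over codebooks, tends to zero. For each
$n$, some fixed codebook does at least as well as the average. Hence every
$R<R^*$ is achievable.
\end{IEEEproof}

\subsection{The constant gap}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, put
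$c=\pi e^4/8$. Lemma~\ref{lem:policy} and Theorem~\ref{thm:ach}, with
$\gamma=\mu/e$, give $c\,2^{2C}\ge\mu$. Adding the trivial inequality
$2^{2C}\ge1$ gives $(1+c)2^{2C}\ge1+\mu$, that is,
\[
C\ge\tfrac12\log(1+\mu)-\tfrac12\log(1+c).
\]
Finally, $\pi<3.15$ and $e^4<54.6$ give $1+c<22.5<2^{4.5}$.
\end{IEEEproof}

The constant has a simple reading:
\[
\tfrac12\log c=\tfrac12\log\tfrac{\pi e}{2}+\tfrac12\log e+\log\tfrac e2 .
\]
The first two terms are the familiar losses due to the amplitude constraint and
to the decay of the budgets. The third, about $0.44$ bits, takes the place of
the entropy penalty in \cite{DFO,SNO,SOblock}. It also explains the base $e^2$.
With base $e^\Delta$, the factor $4$ in the score becomes $2\Delta$ and $D_t$
has mean $\Delta/2$, and $\ln(2\Delta)-\Delta/2$ is largest at $\Delta=2$.

\section{Generalization to Other Energy Profiles}
\label{sec:general}

Now let the $E_t$ be i.i.d.\ with any distribution on $[0,\infty)$. In
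\cite{DFO} this case is reduced to the Bernoulli case by discarding energy,
which leaves an unbounded gap for some distributions. In \cite{SNO} a bounded
gap is obtained by designing a policy of small entropy rate.
Theorem~\ref{thm:ach} does not charge for entropy, so no such design is needed.

\begin{thm}[General i.i.d.\ Arrivals]
\label{thm:general}
The bounds \eqref{eq:main} hold for all i.i.d.\ nonnegative arrivals, with
$\mu=\E[\min\{E_t,B_{max}\}]$.
\end{thm}

\begin{IEEEproof}
The proofs of Theorems~\ref{thm:upper} and~\ref{thm:ach} do not use the
Bernoulli assumption. When $\mu>0$, a silent transmitter fills its battery with
probability tending to one, so the reduction in Section~\ref{sec:model} applies
with $b=B_{max}$. Lemma~\ref{lem:general} below then replaces
Lemma~\ref{lem:policy} in the proof of Theorem~\ref{thm:main}.
\end{IEEEproof}

\begin{lem}[Budgets for General Arrivals]
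\label{lem:general}
For i.i.d.\ arrivals with $\mu>0$, and with $b=B_{max}$, there is a feasible
policy that satisfies \eqref{eq:geomean} almost surely.
\end{lem}

The proof is in the Appendix. It is a pathwise variant of the observation of
Shaviv and \"Ozg\"ur \cite{SOpower} that Bernoulli arrivals are the worst case
for a policy that spends the fraction $\mu/B_{max}$ of the battery.

\begin{thebibliography}{99}

\bibitem{OUinf} O.~Ozel and S.~Ulukus, ``Achieving AWGN capacity under
stochastic energy harvesting,'' \emph{IEEE Trans. Inf. Theory}, vol.~58,
no.~10, pp.~6471--6483, 2012.

\bibitem{OUzero} O.~Ozel and S.~Ulukus, ``AWGN channel under time-varying
amplitude constraints with causal information at the transmitter,''
arXiv:1112.0296, 2011.

\bibitem{MH} W.~Mao and B.~Hassibi, ``Capacity analysis of discrete energy
harvesting channels,'' arXiv:1606.08973, 2016.

\bibitem{SNO} D.~Shaviv, P.-M.~Nguyen, and A.~\"Ozg\"ur, ``Capacity of the
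energy harvesting channel with a finite battery,'' arXiv:1506.02024, 2015.

\bibitem{DFO} Y.~Dong, F.~Farnia, and A.~\"Ozg\"ur, ``Near optimal energy
control and approximate capacity of energy harvesting communication,''
arXiv:1405.1156, 2014.

\bibitem{OW} L.~H.~Ozarow and A.~D.~Wyner, ``On the capacity of the Gaussian
channel with a finite number of input levels,'' \emph{IEEE Trans. Inf. Theory},
vol.~36, no.~6, 1990.

\bibitem{SOpower} D.~Shaviv and A.~\"Ozg\"ur, ``Universally near optimal online
power control for energy harvesting nodes,'' arXiv:1511.00353, 2015.

\bibitem{SOrbr} D.~Shaviv and A.~\"Ozg\"ur, ``Capacity of the AWGN channel with
random battery recharges,'' arXiv:1506.02792, 2015.

\bibitem{SOblock} D.~Shaviv and A.~\"Ozg\"ur, ``Online power control for block
i.i.d.\ energy harvesting channels,'' arXiv:1706.08021, 2017.

\bibitem{Sh58} C.~E.~Shannon, ``Channels with side information at the
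transmitter,'' \emph{IBM J. Res. Develop.}, vol.~2, no.~4, 1958.

\bibitem{Tom} M.~Tomlinson, ``New automatic equaliser employing modulo
arithmetic,'' \emph{Electron. Lett.}, vol.~7, 1971.

\bibitem{HM} H.~Harashima and H.~Miyakawa, ``Matched-transmission technique for
channels with intersymbol interference,'' \emph{IEEE Trans. Commun.}, vol.~20,
no.~4, 1972.

\bibitem{ESZ} U.~Erez, S.~Shamai, and R.~Zamir, ``Capacity and lattice
strategies for canceling known interference,'' \emph{IEEE Trans. Inf. Theory},
vol.~51, no.~11, 2005.

\bibitem{TOYU} K.~Tutuncuoglu, O.~Ozel, A.~Yener, and S.~Ulukus, ``The binary
energy harvesting channel with a unit-sized battery,'' arXiv:1408.6504, 2014.

\bibitem{Sh57} C.~E.~Shannon, ``Certain results in coding theory for noisy
channels,'' \emph{Inf. Control}, vol.~1, no.~1, 1957.

\bibitem{MKLS} N.~Merhav, G.~Kaplan, A.~Lapidoth, and S.~Shamai, ``On
information rates for mismatched decoders,'' \emph{IEEE Trans. Inf. Theory},
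vol.~40, no.~6, 1994.

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information
Theory}, 2nd~ed. Wiley, 2006.

\bibitem{Dur} R.~Durrett, \emph{Probability: Theory and Examples}, 5th~ed.
Cambridge Univ. Press, 2019.

\end{thebibliography}

\section*{Appendix}

This appendix is not needed for Theorem~\ref{thm:main}. It uses Birkhoff's
ergodic theorem \cite{Dur} in the following form. If
$(\theta_t)_{t\in\mathbb Z}$ is i.i.d.\ and
$Z_t=F(\theta_t,\theta_{t-1},\dots)$ is integrable, then
$\frac1n\sum_{t=1}^nZ_t\to\E[Z_1]$ almost surely.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:general}]
Let $\theta_t=\min\{E_t,b\}/b\in[0,1]$ and $q=\E[\theta_t]=\mu/b$. If $q=1$,
the battery is always full and $g_t=\mu$ works. Otherwise define
\[
J_1=0,\quad J_{t+1}=(1-\theta_{t+1})(J_t+1),\quad g_t=\mu(1-q)^{J_t}.
\]

For feasibility, we show by induction that $B_t\ge b(1-q)^{J_t}\ge g_t$. Put
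$z=(1-q)^{J_t+1}\in(0,1]$ and $\theta=\theta_{t+1}$. The induction hypothesis
and $X_t^2\le g_t$ give $B_t-X_t^2\ge bz$. By \eqref{eq:bat} and the weighted
AM--GM inequality,
\begin{align*}
B_{t+1}/b&\ge\min\{z+\theta,1\}\ge\theta+(1-\theta)z\\
&\ge z^{1-\theta}=(1-q)^{J_{t+1}}.
\end{align*}

For \eqref{eq:geomean}, extend $(\theta_t)$ to an i.i.d.\ sequence indexed by
$\mathbb Z$, and set
\[
Z_t=\sum_{k=1}^\infty\;\prod_{i=0}^{k-1}(1-\theta_{t-i}),\qquad
\E[Z_t]=\frac{1-q}{q}.
\]
The sequence $Z_t$ obeys the same recursion as $J_t$, and $Z_1\ge0=J_1$. Hence
$J_t\le Z_t$ for all $t\ge1$, and so $\ln g_t\ge\ln\mu-\frac{q}{1-q}Z_t$.
Averaging over $t$ and applying the ergodic theorem gives \eqref{eq:geomean}.
\end{IEEEproof}

\end{document}
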